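\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{NProb}{The Naimark problem}

\newcommand{\A}{\mathfrak{A}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\s}{\mathfrak{S}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\Lat}{\operatorname{Lat}}
\newcommand{\Prim}{\operatorname{Prim}}
\newcommand{\CGss}{C^*\textrm{-}\mathbf{Gss}}

\title[A characterization of elementary $C^*$-algebras]{A short proof of Tanaka's characterization of elementary $C^*$-algebras}
\author{Claude}
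\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A $C^*$-algebra with only one irreducible representation, up to unitary equivalence, need not be elementary. Tanaka found the missing hypothesis, a condition on the geometric structure space of the algebra. His proof represents certain mappings of closure spaces by pairs of bounded linear or conjugate-linear operators. We give a short proof that needs no such representation. A Baire category argument shows that these mappings preserve closed subspaces in both directions. It follows that they preserve the zero sets of compact operators, and this is all that the theorem requires.
\end{abstract}
\maketitle

\section{Introduction}

A $C^*$-algebra is called \emph{elementary} when it is $*$-isomorphic to $K(\HH)$, the compact operators on some Hilbert space $\HH$. Naimark~\cite{Nai48} showed that the spectrum of such an algebra has just one point, and in \cite{Nai51} he asked about the converse.

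\begin{NProb}
Must a $C^*$-algebra $\A$ be elementary if its spectrum $\hat{\A}$ is a singleton?
\end{NProb}

Rosenberg~\cite{Ros53} proved that the answer is yes for separable algebras. Counterexamples were constructed under additional set-theoretic axioms by Akemann and Weaver~\cite{AW04} and by Calder\'on and Farah~\cite{CF23}. Two preprints of September 2026, by Tanaka~\cite{Tan26} and then by OpenAI~\cite{OAI26}, give counterexamples in ZFC. Before these appeared, Tanaka~\cite[Theorem 7.7]{Tan25} had identified a property which, together with a singleton spectrum, characterizes the non-separable elementary $C^*$-algebras. It is a property of the geometric structure space $\s(\A)$, a closure space that depends only on the Banach space $\A$.

The purpose of this note is to give a simpler proof of that characterization, which is Theorem~\ref{elementary} below. The only earlier proof known to us is the original one. Its core is \cite[Theorem 6.18]{Tan25}, which says that the mappings occurring in the theorem are implemented by pairs of bounded operators, both linear or both conjugate-linear. Following Fillmore and Longstaff~\cite{FL84}, it obtains two semilinear bijections from the fundamental theorem of projective geometry and excludes discontinuous automorphisms of $\CC$ by a lemma of Kakutani and Mackey~\cite{KM46}. It then shows that the two bijections are bounded and of the same type.

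We bypass this classification and use no semilinear mappings. Instead we follow the \emph{zero set} of an operator $A$, that is, the set of pairs of lines $(\CC x,\CC y)$ with $\langle Ax,y\rangle=0$. The zero sets of arbitrary sesquilinear forms can be recognized from the closures of finite sets (Lemma~\ref{forms}). Whether a form is bounded, and whether it is compact, can be read from its zero set once we know which subspaces are closed (Theorem~\ref{compact-preserved}). The one real difficulty is that continuity preserves closed subspaces in one direction only. Lemma~\ref{inverse} supplies the other direction by a Baire category argument on the Cantor set. The same proof covers separable and finite-dimensional algebras.

No result of \cite{Tan25} is assumed, but several of its ideas are kept. These are the correspondence between classes in $\s(\A)$ and irreducible representations, the use of rows and columns (there called maximal $R$-sets), and the test by unitary operators in the ``if'' part of Theorem~\ref{elementary}. Lemma~\ref{forms}~(i) extends \cite[Lemma 6.6]{Tan25} from operators to forms. Describing hyperplanes in a product of projective spaces by forms is familiar in incidence geometry; see, for example, \cite{PZ14}. The category argument is of the kind used for Nikodym's boundedness theorem.

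Section~\ref{Sect:Pre} collects definitions and classical facts. Section~\ref{Sect:Gss} describes $\s(\A)$ in terms of zero sets, Section~\ref{Sect:Irr} contains the new argument, and Section~\ref{Sect:El} deduces the theorem.

\section{Preliminaries}\label{Sect:Pre}

\subsection{Closure spaces}

A \emph{closure space} is a set $L$ with a monotone idempotent mapping $c:2^L\to 2^L$ such that $c(\emptyset)=\emptyset$ and $S\subset c(S)$ for all $S$. A set $S$ is \emph{closed} if $c(S)=S$. A subset $L_0$ of $L$ is given the closure $S\mapsto c(S)\cap L_0$.

A mapping $f:(L,c)\to(L',c')$ is \emph{continuous} if $f(c(S))\subset c'(f(S))$ for all $S$, or equivalently, if preimages of closed sets are closed. A bijection $f$ is a \emph{homeomorphism} if $f$ and $f^{-1}$ are continuous. It is a \emph{finite-homeomorphism} if $f(c(S))=c'(f(S))$ for all finite $S$.

We write $s\rightleftarrows t$ when $s=t$ or $\{s,t\}$ is not closed. The \emph{class} $C(t)$ is the equivalence class of $t$ for the equivalence relation generated by $\rightleftarrows$. Finite-homeomorphisms preserve $\rightleftarrows$ in both directions. In particular, a homeomorphism $f$ maps $C(t)$ homeomorphically onto $C(f(t))$.

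\subsection{Geometric structure spaces}

All $C^*$-algebras and irreducible representations are assumed to be nonzero. The geometric structure space of a Banach space was introduced in \cite{Tan22}. For a $C^*$-algebra $\A$ it is, by \cite[Proposition 3.2]{Tan23}, the set
\[
\s(\A)=\{\ker\rho:\rho\in\ext(B_{\A^*})\}
\]
with the closure $S^==\{I\in\s(\A):\bigcap_{J\in S}J\subset I\}$. Here $\ext(B_{\A^*})$ is the set of extreme points of the dual unit ball. As in \cite{Tan25}, this description is our starting point. The objects of the category $\CGss$ are the closure spaces homeomorphic to $\s(\A)$ for some $C^*$-algebra $\A$.

\subsection{Representations}

We use the following standard facts; see \cite{Ped18}.
\begin{itemize}
\item[(T)] (Kadison transitivity.) If $\pi:\A\to B(\HH)$ is irreducible and $x,y\in\HH$ are unit vectors, then $\pi(\A)x=\HH$, and $\pi(U)x=y$ for some unitary $U$ in the unitization of $\A$.
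\item[(D)] If $\pi_j:\A\to B(\HH_j)$, $1\leq j\leq n$, are pairwise inequivalent irreducible representations, then $(\bigoplus_j\pi_j)(\A)$ is weak-operator dense in $\bigoplus_jB(\HH_j)$.
\end{itemize}
Put $\omega_{x,y}(A)=\langle Ax,y\rangle$. The next lemma is also known; compare \cite[5.4]{AP92}.

\begin{lemma}\label{extreme}
The extreme points of $B_{\A^*}$ are the functionals $\omega_{x,y}\circ\pi$, where $\pi$ is an irreducible representation of $\A$ and $x,y$ are unit vectors.
\end{lemma}
\begin{proof}
Let $\rho$ be extreme. By the polar decomposition and the GNS construction, $\rho=\omega_{x,y}\circ\pi$ for a representation $\pi$ and unit vectors $x,y$ with $x$ cyclic. Let $P$ be a projection in $\pi(\A)'$, and put $Q=\mathbf{1}-P$. Then $\rho=\omega_{Px,Py}\circ\pi+\omega_{Qx,Qy}\circ\pi$, so
\[
1\leq\|Px\|\|Py\|+\|Qx\|\|Qy\|\leq1 .
\]
Hence $\|Px\|=\|Py\|$, and extremality gives $\omega_{x,Py}\circ\pi=\omega_{Px,Py}\circ\pi=\|Px\|^2\rho$. Since $x$ is cyclic, $Py=\|Px\|^2y$. Thus $\|Px\|$ is $0$ or $1$, and by cyclicity again $P$ is $0$ or $\mathbf{1}$.

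Conversely, if $\pi$ is irreducible, the pure state $\omega_{x,x}\circ\pi$ is extreme in $B_{\A^*}$. With $U$ as in (T), the surjective linear isometry $\rho\mapsto\rho(U^*\,\cdot\,)$ of $\A^*$ sends it to $\omega_{x,y}\circ\pi$.
\end{proof}

\subsection{Hilbert spaces}

Hilbert spaces are complex. Subspaces are \emph{not} assumed to be closed, and sesquilinear forms are \emph{not} assumed to be bounded. Let $\Lat(\HH)$ be the lattice of all subspaces of $\HH$. For $M\in\Lat(\HH)$, let $\PP(M)$ be the set of lines $[x]=\CC x$ with $0\neq x\in M$. The following criterion goes back to Calkin~\cite{Cal41}.

\begin{lemma}\label{Calkin}
An operator $A\in B(\HH)$ is compact if and only if every closed subspace of $\HH$ contained in $A\HH$ is finite-dimensional.
\end{lemma}
\begin{proof}
If $P$ is the projection onto a closed subspace $M\subset A\HH$, then $PA:\HH\to M$ is surjective and hence open. So $\dim M<\infty$ when $A$ is compact. If $A$ is not compact, then for some $\varepsilon>0$ the spectral subspace of $AA^*$ for $[\varepsilon,\infty)$ is infinite-dimensional, and it lies in $AA^*\HH\subset A\HH$.
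\end{proof}

\section{Geometric structure spaces and zero sets}\label{Sect:Gss}

For a Hilbert space $\HH$, put $X_\HH=\PP(\HH)\times\PP(\HH)$. We call the sets $\{\xi\}\times\PP(\HH)$ \emph{rows} and the sets $\PP(\HH)\times\{\eta\}$ \emph{columns}. We identify the point $([x],[y])$ with the line spanned by $x\otimes y$ in the algebraic tensor product $\HH\otimes\overline{\HH}$, where $\overline{\HH}$ is the conjugate space. For $S\subset X_\HH$, let $\langle S\rangle$ be the set of points of $X_\HH$ that lie in the linear span of $S$. We call $S$ a \emph{flat} if $\langle S\rangle=S$.

\begin{definition}
The \emph{zero set} of a sesquilinear form $\beta$ on $\HH$ is
\[
Z(\beta)=\{([x],[y])\in X_\HH:\beta(x,y)=0\}.
\]
For $A\in B(\HH)$, we write $Z(A)$ for the zero set of $(x,y)\mapsto\langle Ax,y\rangle$. If $\A\subset B(\HH)$ is an irreducible $C^*$-algebra, then $X(\A)$ denotes the set $X_\HH$ with the closure
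\[
S\mapsto\bigcap\{Z(A):A\in\A,\ S\subset Z(A)\}.
\]
\end{definition}

The closed subsets of $X(\A)$ are thus the intersections of sets $Z(A)$ with $A\in\A$. These spaces serve as models for the classes in any geometric structure space of a $C^*$-algebra.

\begin{proposition}\label{model}
Let $\A$ be a $C^*$-algebra, and choose one representation $\pi:\A\to B(\HH_\pi)$ from each element of $\hat{\A}$. Put $j_\pi([x],[y])=\ker(\omega_{x,y}\circ\pi)$.
\begin{itemize}
\item[{\rm (i)}] Each $j_\pi$ is a homeomorphism from $X(\pi(\A))$ onto a class in $\s(\A)$, and every class arises from exactly one $\pi$.
\item[{\rm (ii)}] In $X(\pi(\A))$, the closure of a finite set $S$ is $\langle S\rangle$, and $s\rightleftarrows t$ holds if and only if $s$ and $t$ share a row or a column.
\end{itemize}
\end{proposition}
\begin{proof}
By (D), the linear mapping from the algebraic direct sum $\bigoplus_\pi\HH_\pi\otimes\overline{\HH_\pi}$ to $\A^*$ given by $x\otimes y\mapsto\omega_{x,y}\circ\pi$ is injective. By Lemma~\ref{extreme}, the mappings $j_\pi$ therefore identify $\s(\A)$ with the disjoint union of the sets $X_{\HH_\pi}$. Since $A\in j_\pi(t)$ means that $t\in Z(\pi(A))$, each $j_\pi$ is a homeomorphism onto its range.

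For finitely many functionals, $\bigcap_k\ker\rho_k\subset\ker\rho$ if and only if $\rho$ is a linear combination of the $\rho_k$. So the closure of a finite subset of $\s(\A)$ consists of the points in its linear span. Take two distinct points, spanned by $x_1\otimes y_1$ and $x_2\otimes y_2$, and a combination of these tensors with both coefficients nonzero. If the points belong to different summands, the combination lies in no summand. If they belong to the same summand, it has rank one when $[x_1]=[x_2]$ or $[y_1]=[y_2]$, and rank two otherwise. Hence $s\rightleftarrows t$ if and only if $s$ and $t$ share a row or a column of some $X_{\HH_\pi}$. This proves (ii). It also proves (i), because $(\xi,\eta)\rightleftarrows(\xi,\eta')\rightleftarrows(\xi',\eta')$ for any two points $(\xi,\eta),(\xi',\eta')$ of $X_{\HH_\pi}$.
\end{proof}

\begin{remark}
The members of the class belonging to $\pi$ have intersection $\ker\pi$. So these intersections, with the hull-kernel closure, form $\Prim(\A)$, and the set of classes, with the closure pulled back from $\Prim(\A)$, is homeomorphic to $\hat{\A}$. This is \cite[Theorem 5.11]{Tan25}.
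\end{remark}

Zero sets can be recognized among the flats by linear algebra alone.

\begin{lemma}\label{forms}
Let $\HH$ be a Hilbert space.
\begin{itemize}
\item[{\rm (i)}] If $\beta,\gamma$ are sesquilinear forms on $\HH$ and $Z(\beta)\subset Z(\gamma)$, then $\gamma\in\CC\beta$.
\item[{\rm (ii)}] The maximal proper flats in $X_\HH$ are the sets $Z(\beta)$ with $\beta\neq0$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Write $\beta_x=\beta(x,\cdot)$ and $\gamma_x=\gamma(x,\cdot)$. Since $\ker\beta_x\subset\ker\gamma_x$, we have $\gamma_x\in\CC\beta_x$ for all $x$. Hence $\beta_x\mapsto\gamma_x$ is a well-defined linear operator on the vector space $\{\beta_x:x\in\HH\}$. Every nonzero vector is an eigenvector of this operator, so it is a scalar.

(ii) Sesquilinear forms correspond to linear functionals on $\HH\otimes\overline{\HH}$, so $Z(\beta)$ is a proper flat when $\beta\neq0$. Any proper flat spans a proper subspace of $\HH\otimes\overline{\HH}$, and is therefore contained in such a set. By (i), none of these sets properly contains another.
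\end{proof}

\section{Finite-homeomorphisms for irreducible $C^*$-algebras}\label{Sect:Irr}

The key step is the following lattice version of the inverse mapping theorem. Its statement can also be deduced from the results of \cite{FL84,KM46}; the point here is the direct proof.

\begin{lemma}\label{inverse}
Let $\HH$ and $\KK$ be Hilbert spaces, and let $\theta:\Lat(\KK)\to\Lat(\HH)$ be an order isomorphism that maps closed subspaces to closed subspaces. Then $\theta^{-1}$ also maps closed subspaces to closed subspaces.
\end{lemma}
\begin{proof}
As an order isomorphism, $\theta$ preserves sums, arbitrary intersections, and inclusions of codimension one. Suppose that $\theta(M)$ is closed. To prove that $M$ is closed, we may assume that $\dim M=\infty$. By the Gram--Schmidt process, each vector in the closure of $M$ lies in the closed span $N$ of some orthonormal sequence $(e_n)$ in $M$. So it suffices to show that $\theta(N)\subset\theta(M)$ for every such $N$.

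Fix $x\in\theta(N)$. For $\sigma\subset\NN$, let $N_\sigma$ be the closed span of $\{e_n:n\in\sigma\}$, and let $x_\sigma$ be the first component of $x$ in the algebraic direct sum
\[
\theta(N)=\theta(N_\sigma)\oplus\theta(N_{\NN\setminus\sigma}).
\]
Each $\theta(N_{\NN\setminus\{n\}})$ is a closed hyperplane of the Hilbert space $\theta(N)$. Let $y_n\in\theta(N)$ be a unit vector orthogonal to it. These hyperplanes have intersection $\{0\}$, so the linear span $Y$ of the $y_n$ is dense in $\theta(N)$. The $n$th hyperplane contains $x-x_\sigma$ if $n\in\sigma$, and contains $x_\sigma$ if $n\notin\sigma$. Hence
\begin{equation}\label{coordinates}
\langle x_\sigma,y_n\rangle=
\begin{cases}
\langle x,y_n\rangle&(n\in\sigma),\\
0&(n\notin\sigma).
\end{cases}
\end{equation}
It follows that $\sigma\mapsto x_\sigma$ is finitely additive, and that $\sigma\mapsto\langle x_\sigma,y\rangle$ is continuous on the Cantor set $2^\NN$ for each $y\in Y$. Therefore
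\[
\sigma\mapsto\|x_\sigma\|=\sup\{|\langle x_\sigma,y\rangle|:y\in Y,\ \|y\|\leq1\}
\]
is a finite lower semicontinuous function on $2^\NN$. By the Baire category theorem, it is bounded on some nonempty basic open set $\{\sigma:\sigma\cap\{1,\ldots,m\}=\tau\}$. Consequently the sequence
\[
x_{\{1,\ldots,n\}}=x_{\{1,\ldots,m\}\setminus\tau}+x_{\tau\cup\{m+1,\ldots,n\}}\qquad(n>m)
\]
is bounded. By \eqref{coordinates} and the density of $Y$, it converges weakly to $x$. Its terms lie in $\theta(M)$, because $N_{\{1,\ldots,n\}}\subset M$. Since $\theta(M)$ is weakly closed, $x\in\theta(M)$.
\end{proof}

For the remainder of the section, $\A\subset B(\HH)$ and $\B\subset B(\KK)$ are irreducible $C^*$-algebras. By Proposition~\ref{model}~(ii), applied to the identity representation, a set is a flat exactly when it contains the closure of each of its finite subsets. Hence a finite-homeomorphism $X(\A)\to X(\B)$ preserves flats in both directions. We also note that the \emph{flip} $(\xi,\eta)\mapsto(\eta,\xi)$ maps $Z(B)$ onto $Z(B^*)$ for each $B\in B(\KK)$, and so is a homeomorphism of $X(\B)$.

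\begin{lemma}\label{product}
Let $f:X(\A)\to X(\B)$ be a continuous finite-homeomorphism. Then $f$, or its composition with the flip, has the form
\[
(\xi,\eta)\mapsto(\varphi(\xi),\psi(\eta)),
\]
where $\varphi,\psi:\Lat(\HH)\to\Lat(\KK)$ are order isomorphisms that preserve closed subspaces in both directions.
\end{lemma}
\begin{proof}
If $X_\HH$ and $X_\KK$ are singletons, there is nothing to prove. So we assume that $\HH$ and $\KK$ have dimension at least two. By Proposition~\ref{model}~(ii), a point related by $\rightleftarrows$ to two distinct points of a row lies in that row, and likewise for columns. Thus the rows and columns are the maximal sets of pairwise related points, and $f$ carries those of $X_\HH$ onto those of $X_\KK$. Two distinct such sets are disjoint exactly when both are rows or both are columns. After composing with the flip if necessary, $f$ therefore maps rows onto rows and columns onto columns. This means that $f=\varphi\times\psi$ for bijections $\varphi,\psi:\PP(\HH)\to\PP(\KK)$.

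The flats contained in a row $\{[x]\}\times\PP(\HH)$ are the sets $\{[x]\}\times\PP(M)$ with $M\in\Lat(\HH)$. Hence $\psi$ extends to an order isomorphism from $\Lat(\HH)$ onto $\Lat(\KK)$. The same row meets $Z(A)$ in $\{[x]\}\times\PP(\{Ax\}^\perp)$, and $\A x=\HH$ by (T). So the intersections of this row with closed subsets of $X(\A)$ are precisely the sets $\{[x]\}\times\PP(M)$ with $M$ closed. The same is true in $X(\B)$. Since $f$ is continuous, $\psi^{-1}$ maps closed subspaces to closed subspaces, and by Lemma~\ref{inverse} so does $\psi$. The argument for $\varphi$ is the same, with columns in place of rows and $A^*$ in place of $A$.
\end{proof}

We can now prove the statement that takes the place of \cite[Theorem 6.18]{Tan25}. Put
\[
\ZZ(\HH)=\{Z(A):A\in K(\HH)\}.
\]
Neither $\A$ nor $\B$ is assumed to contain a nonzero compact operator.

\begin{theorem}\label{compact-preserved}
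Let $f:X(\A)\to X(\B)$ be a continuous finite-homeomorphism, and let $S\subset X_\HH$. Then $S\in\ZZ(\HH)$ if and only if $f(S)\in\ZZ(\KK)$.
\end{theorem}
\begin{proof}
The flip preserves $\ZZ(\KK)$, so we may assume that $f=\varphi\times\psi$ as in Lemma~\ref{product}. We shall use only this form of $f$ and the fact that $f$ preserves flats in both directions. Both properties are shared by $f^{-1}$, so one implication is enough. Since $f(Z(0))=Z(0)$, let $S=Z(A)$ with $A$ compact and nonzero.

By Lemma~\ref{forms}~(ii), $f(Z(A))=Z(\beta)$ for a sesquilinear form $\beta$ on $\KK$. Whenever $[z]=\varphi([x])$ and $[w]=\psi([y])$, this gives
\begin{equation}\label{sections}
\ker\beta(z,\cdot)=\psi(\{Ax\}^\perp),\qquad\ker\beta(\cdot,w)=\varphi(\{A^*y\}^\perp).
\end{equation}
These kernels are closed, so $\beta$ is separately continuous. By the uniform boundedness principle, $\beta(z,w)=\langle Bz,w\rangle$ for some $B\in B(\KK)$.

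It remains to see that $B$ is compact. The formula $\chi(M)=\psi(M^\perp)^\perp$ defines an order isomorphism from the closed subspaces of $\HH$ onto those of $\KK$. By \eqref{sections}, $\chi(\CC Ax)=\CC Bz$ whenever $[z]=\varphi([x])$. Hence $\chi$ maps $\PP(A\HH)$ onto $\PP(B\KK)$. If $N$ is a closed subspace of $\KK$ contained in $B\KK$, it follows that every line in $\chi^{-1}(N)$ lies in $A\HH$. So $\chi^{-1}(N)$ is finite-dimensional by Lemma~\ref{Calkin}. Then $N$ is finite-dimensional too, since $\chi$ preserves the lengths of chains. By Lemma~\ref{Calkin} again, $B$ is compact.
\end{proof}

\section{Elementary $C^*$-algebras revisited}\label{Sect:El}

The following is \cite[Theorem 7.7]{Tan25}, without the assumption that $\A$ is non-separable.

\begin{theorem}[Tanaka, 2025]\label{elementary}
A $C^*$-algebra $\A$ is elementary if and only if both of the following hold:
\begin{itemize}
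\item[{\rm (i)}] $\hat{\A}$ is a singleton.
\item[{\rm (ii)}] There is an $I\in\s(\A)$ such that $f\circ g\circ f^{-1}$ is a homeomorphism of $C(I)$ for every object $(L,c)$ of $\CGss$, every $t\in L$, and all continuous finite-homeomorphisms $f:C(t)\to C(I)$ and $g:C(t)\to C(t)$.
\end{itemize}
\end{theorem}
\begin{proof}
Suppose that $\A$ is $*$-isomorphic to $K(\HH)$. Then (i) is Naimark's theorem~\cite{Nai48}. Take any $I\in\s(\A)$, and let $f$ and $g$ be as in (ii). By Proposition~\ref{model}~(i), we may identify $C(I)$ with $X(K(\HH))$, and $C(t)$ with $X(\B)$ for some irreducible $C^*$-algebra $\B$. Theorem~\ref{compact-preserved}, applied to $f$ and to $g$, shows that the bijection $f\circ g\circ f^{-1}$ permutes $\ZZ(\HH)$. The closed subsets of $X(K(\HH))$ are the intersections of members of $\ZZ(\HH)$, so $f\circ g\circ f^{-1}$ is a homeomorphism.

Conversely, assume (i) and (ii). By (i), all irreducible representations of $\A$ have the same kernel, which must be $\{0\}$. Every proper closed ideal lies in such a kernel, so $\A$ is simple. By Proposition~\ref{model}~(i), we may assume that $\A\subset B(\HH)$ is irreducible and identify $C(I)$ with $X(\A)$.

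We apply (ii) to $L=\s(B(\HH))$ and its class $X(B(\HH))$. The identity mapping $f:X(B(\HH))\to X(\A)$ is continuous because $\A\subset B(\HH)$, and it is a finite-homeomorphism by Proposition~\ref{model}~(ii). For a unitary $U\in B(\HH)$, put $g([x],[y])=([x],[Uy])$. Then $g(Z(T))=Z(UT)$ for all $T\in B(\HH)$, so $g$ is a homeomorphism of $X(B(\HH))$. By (ii), it is also a homeomorphism of $X(\A)$.

If $0\neq A\in\A$, then $Z(UA)=g(Z(A))$ is a proper closed subset of $X(\A)$. Hence $Z(UA)\subset Z(A')$ for some nonzero $A'\in\A$. By Lemma~\ref{forms}~(i), $A'$ is a nonzero multiple of $UA$, and so $UA\in\A$. As the unitaries span $B(\HH)$ and $\A$ is self-adjoint, $\A$ is a nonzero closed two-sided ideal of $B(\HH)$. It therefore contains $K(\HH)$, and simplicity gives $\A=K(\HH)$.
\end{proof}

\end{document}
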